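\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\inter}{\mathrm{int}}
\newcommand{\Os}{\mathrm{Os}\text{-}\!}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{A Short Proof of the Convergence of the Feynman Path Integral
for Nonrelativistic Quantum Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
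\maketitle

\begin{abstract}
Ichinose defined the Feynman path integral for a cut-off model of
nonrelativistic quantum electrodynamics through broken line paths, and proved
its convergence in all the weighted Sobolev spaces $B^a$. We give a short and
self-contained proof of his three main theorems: with the constraints, without
them, and with an external field. First, stability in $L^2$ is obtained by
inserting one Gaussian identity into the kernel and applying the
Cauchy--Schwarz inequality. Secondly, stability in $B^a$ follows from
first-order commutators. Thirdly, the consistency error is computed exactly,
and the approximations are seen to form a Cauchy family. No
pseudo-differential operators, no boundedness theorem for oscillatory integral
operators and no existence theorem for the Schr\"odinger equation are used. The
proof also weakens one hypothesis and gives an error bound of first order in
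the mesh.
\end{abstract}

\section{Introduction}

Time-slicing approximations of the Feynman path integral are known to converge
for large classes of quantum mechanical systems. This was shown for piecewise
classical paths by Fujiwara \cite{Fujiwara} and Yajima \cite{Yajima}, and for
broken line paths by Ichinose \cite{I1997,I1999,I2003}. In \cite{I2008}
Ichinose treated the model of nonrelativistic quantum electrodynamics in
Chapter~9 of \cite{FH}, where the field is periodic and its Fourier series is
cut off. His main results, Theorems 3.1--3.3 of \cite{I2008}, say that the
broken line approximations exist and converge in every weighted Sobolev space
$B^a$, and that their limit solves the Schr\"odinger equation. The purpose of
the present paper is to prove these theorems by elementary means. The Coulomb
limit and the photon states, studied in \S4 and \S5 of \cite{I2008}, are
independent of these theorems and are not considered here.

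The approximations are products of one-step operators $\cC(t,s)$, and the main
difficulty is the stability estimate $\|\cC(t,s)\|\le 1+K(t-s)$. In
\cite{I2008} the phase of $\cC(t,s)^*\cC(t,s)$ is computed by Stokes' theorem
and straightened by a global inverse function theorem, after which the
Calder\'on--Vaillancourt theorem applies. The passage to $B^a$ needs operators
with polynomially growing amplitudes and a pseudo-differential description of
$B^a$, taken from \cite{I1995,I1999,I2003}. The limit is then extracted by the
Rellich and Ascoli--Arzel\`a theorems. The later papers \cite{I2020,I2023},
which deal with quantum mechanics, replace this last step by separately proved
existence theorems. They keep the reduction to a pseudo-differential operator,
and appeal to a sharp semiclassical bound for its norm.

We keep Ichinose's division of the problem into stability and consistency, and
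proceed as follows.

First, we estimate $\cC(t,s)$ itself, without forming $\cC(t,s)^*\cC(t,s)$. A
Gaussian identity, chosen so that it cancels the mixed term of the free phase,
turns the bilinear form of $\cC(t,s)$ into a pairing of two isometries with an
error $O(t-s)$. The same computation bounds the error (Proposition~\ref{L2}).
All that it needs is that the action differ from the free action by a function
with bounded derivatives of order two and higher.

Secondly, we use only bounded amplitudes and amplitudes which are linear in the
position and the velocity. One integration by parts reduces the latter to the
former, and stability in $B^a$ becomes a short induction on~$a$.

Thirdly, we compute the consistency error in closed form. It is $O(t-s)$ with a
loss of two in the index $a$. The corresponding bound in \cite{I2008} is
$O(\sqrt{t-s})$ with an unspecified loss.

Fourthly, we compare two approximations with each other by the symmetry of the
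Hamiltonian. This proves the convergence and constructs the solution at once.

Several ingredients have earlier sources. The $L^2$-boundedness in
Proposition~\ref{L2}, without the constant $1+K(t-s)$, is a case of the theorem
of Asada and Fujiwara \cite{AF}. Wave packets were applied to such operators by
C\'ordoba and Fefferman \cite{CF}. The method of localizing in both variables,
linearizing the phase and using the Cauchy--Schwarz inequality goes back at
least to Boulkhemair \cite{Boulkhemair}; see also \cite{CNR}. Our leading term
is bounded in the same way as the anti-Wick operators of Rousse and Swart
\cite[\S3]{RS}. What we add is a localization which loses no constant, so that
one argument gives both boundedness and stability. The use of the line integral
\eqref{line} comes from \cite{I1997,Yajima}, and that of commutators for the
weighted estimates from \cite{I2003}. Lemmas \ref{phase} and \ref{parts} have
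counterparts for classical paths in \cite{Fujiwara,Yajima}.

The paper is arranged as follows. The model is recalled in \S2 and the theorems
are stated in \S3. In \S4 we collect the properties of $B^a$ and of the action
that we need. Stability is proved in \S5, consistency in \S6, and the theorems
in \S7.

\section{Preliminaries}

We recall the model of \cite{I2008}. There are $n$ particles with positions
$x^{(j)}\in\R^3$, masses $m_j>0$ and charges $e_j\in\R$. The field has periods
$L_1,L_2,L_3$, and $|V|=L_1L_2L_3$. Fix positive integers $M_1,M_2,M_3$ with
$M_2\le M_3$. Let $\Lambda_j$ be the set of nonzero vectors
$k=2\pi(s_1/L_1,s_2/L_2,s_3/L_3)$ with integers $|s_1|,|s_2|,|s_3|\le M_j$. Let
$\Lambda_j'\subset\Lambda_j$ contain exactly one vector of each pair $\pm k$,
with $\Lambda_2'\subset\Lambda_3'$, and let $N$ be the number of elements of
$\Lambda_3'$. The polarization vectors $\vec e_1(k),\vec e_2(k)$ are odd in $k$
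and complete $k/|k|$ to an orthonormal basis.

The field variables are
$X=\{a^{(1)}_{lk},a^{(2)}_{lk}\}_{k\in\Lambda_3',\,l=1,2}\in\R^{4N}$. They are
extended to $\Lambda_3$ by $a^{(1)}_{l,-k}=-a^{(1)}_{lk}$ and
$a^{(2)}_{l,-k}=a^{(2)}_{lk}$. We write
\[
 x=(x^{(1)},\dots,x^{(n)},X)\in\R^d,\qquad d=3n+4N.
\]
Let $g(\br)$, $\br\in\R^3$, and $\psi(\theta)$, $\theta\in\R$, be real smooth
functions, $\psi$ being odd. Put
\begin{align*}
 \tilde A(\br,X)&=\frac{\sqrt{2\pi}\,c}{|V|}\,g(\br)
 \sum_{k\in\Lambda_2}\sum_{l=1}^2
 \bigl(\psi(a^{(1)}_{lk})\cos k\cdot\br
      +\psi(a^{(2)}_{lk})\sin k\cdot\br\bigr)\vec e_l(k),\\
 V_1(x)&=\frac{2\pi}{|V|}\sum_{k\in\Lambda_1}\sum_{j\ne l}
 \frac{e_je_l\cos k\cdot(x^{(j)}-x^{(l)})}{|k|^2},\\
 V_2(x)&=\sum_{k\in\Lambda_3'}\sum_{\mathrm{i},l=1}^2
 \Bigl(\frac{c^2|k|^2}{2|V|}\bigl(a^{(\mathrm{i})}_{lk}\bigr)^2
       -\frac{\hbar c|k|}{2}\Bigr).
\end{align*}
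The Lagrangian under the constraints and the Hamiltonian are
\begin{align}
 \tilde\cL_c&=\sum_{j=1}^n\Bigl(\frac{m_j}{2}|\dot x^{(j)}|^2
   +\frac{e_j}{c}\dot x^{(j)}\cdot\tilde A(x^{(j)},X)\Bigr)
   +\frac{|\dot X|^2}{2|V|}-V_1-V_2,\label{Lc}\\
 H(t)&=\sum_{j=1}^n\frac1{2m_j}
   \Bigl(\frac\hbar i\nabla_{x^{(j)}}-\frac{e_j}{c}\tilde A(x^{(j)},X)\Bigr)^2
   -\frac{\hbar^2|V|}{2}\nabla_X^2+V_1+V_2.\label{H}
\end{align}
Without the constraints there are further variables
$\phi_k=(\phi_k^{(1)},\phi_k^{(2)})\in\R^2$ for $k\in\Lambda_1'$, extended to
$\Lambda_1$ by $\phi_{-k}=(\phi_k^{(1)},-\phi_k^{(2)})$. With
$\sigma_k(x)=\sum_je_j(\cos k\cdot x^{(j)},\sin k\cdot x^{(j)})$, the
Lagrangian is then
\begin{equation}\label{L}
 \tilde\cL=\tilde\cL_c+V_1+\frac1{8\pi|V|}\sum_{k\in\Lambda_1}
 \Bigl(|k|^2|\phi_k|^2-8\pi\sigma_k\cdot\phi_k
       +\frac{16\pi^2}{|k|^2}\sum_{j=1}^ne_j^2\Bigr).
\end{equation}
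These are (3.3), (3.10) and (3.11) of \cite{I2008}.

We write $\jb z=(1+|z|^2)^{1/2}$, $D_j=-i\partial_{x_j}$ and
$\sqrt i=e^{i\pi/4}$. The Fourier transform is normalized by
$u(z)=\int e^{iz\cdot\zeta}\hat u(\zeta)\,d\zeta$. The Schwartz space is $\cS$,
and $\|\cdot\|$ is the norm of $B^0=L^2(\R^d)$. For $a=1,2,\dots$ the space
$B^a$ consists of the $f\in L^2$ with
\[
 \|f\|_{B^a}=\|f\|+\sum_{|\alpha|=a}
 \bigl(\|x^\alpha f\|+\|(\hbar\partial)^\alpha f\|\bigr)<\infty,
\]
and $B^{-a}$ is its dual. We say that $\Os\int u(x,z)\,dz$ exists in $B^a$ if
$\int\chi(\epsilon z)u(x,z)\,dz$ converges in $B^a$ as $\epsilon\to0$, for
every $\chi\in C_0^\infty$ with $\chi(0)=1$, to a limit independent of $\chi$.

\section{Main results}

Let $T>0$ and let $\Delta:0=\tau_0<\dots<\tau_\nu=T$ be a subdivision. Put
$\rho_l=\tau_l-\tau_{l-1}$ and $|\Delta|=\max\rho_l$. For
$z=(z_0,\dots,z_{\nu-1})\in\R^{d\nu}$ and $z_\nu=x$, let $q_\Delta$ be the
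broken line in $\R^d$ with $q_\Delta(\tau_l)=z_l$, and let $S_c(q_\Delta)$ be
the integral of $\tilde\cL_c$ along it. Define
\begin{gather}
 (\cC_\Delta(T,0)f)(x)=\mathcal N_\Delta\;
 \Os\int e^{iS_c(q_\Delta)/\hbar}f(z_0)\,dz,\label{CD}\\
 \mathcal N_\Delta=\prod_{l=1}^\nu\Bigl\{(2\pi i\hbar|V|\rho_l)^{-2N}
 \prod_{j=1}^n\Bigl(\frac{m_j}{2\pi i\hbar\rho_l}\Bigr)^{3/2}\Bigr\}.\notag
\end{gather}
For $0\le s<t\le T$ we define $\cC_\Delta(t,s)$ in the same way, dividing
$[s,t]$ by the points of $\Delta$ which it contains. We put
$\cC_\Delta(s,s)=I$.

\begin{thm}\label{main1}
Assume that for all multi-indices $\alpha$ and all $l\ge0$
\begin{equation}\label{hyp}
 |\partial^\alpha g(\br)|\le C_\alpha\jb\br^{-1-\delta_\alpha},
 \qquad |\psi^{(l)}(\theta)|\le C_l,
\end{equation}
where $\delta_\alpha>0$. Let $f\in B^a$, $a=0,1,2,\dots$.

{\rm(1)} For every $\Delta$ the oscillatory integral $\cC_\Delta(t,s)f$ exists
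in $B^a$.

{\rm(2)} As $|\Delta|\to0$, it converges in $B^a$, uniformly in
$0\le s\le t\le T$, to a limit $U(t,s)f$, the Feynman path integral.

{\rm(3)} The function $u(t)=U(t,s)f$ belongs to
$C([s,T];B^a)\cap C^1([s,T];B^{a-2})$ and satisfies
$i\hbar\,\partial_tu=H(t)u$, $u(s)=f$.

{\rm(4)} If $f\in B^2$, then
$\|\cC_\Delta(t,s)f-U(t,s)f\|\le C|\Delta|\,\|f\|_{B^2}$ for all sufficiently
small $|\Delta|$.
\end{thm}

\begin{rem}
Theorem 3.1 of \cite{I2008} has the same hypothesis on $g$, and assumes
$|\psi^{(l)}(\theta)|\le C_l\jb\theta^{-1-\delta_l}$ with $\delta_l>0$ for
$l\ge1$. Then $\psi'$ is integrable, so that \eqref{hyp} holds. That theorem
asserts (1) only for small $|\Delta|$ and does not contain (4). A subdivision
of $[0,t]$ extends to one of $[0,T]$ with the same mesh, and $T$ is arbitrary.
Hence (3) gives the regularity in the final time on the whole of $(0,\infty)$,
as stated there.
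\end{rem}

Next take $\xi_{kl}\in\R^2$ for $k\in\Lambda_1'$ and $1\le l\le\nu$, and define
the paths
\[
 \phi_{k\Delta}(\theta)=\xi_{kl}+4\pi|k|^{-2}\sigma_k(q_\Delta(\theta)),
 \qquad\tau_{l-1}<\theta\le\tau_l.
\]
Let $\tilde S(q_\Delta,\phi_\Delta)$ be the integral of $\tilde\cL$ along
$q_\Delta$ and these paths. Put
\begin{equation}\label{GD}
 G_\Delta(T,0)f=\mathcal N_\Delta
 \Bigl(\prod_{l=1}^\nu\prod_{k\in\Lambda_1'}
 \frac{|k|^2\rho_l}{4i\pi^2\hbar|V|}\Bigr)\,
 \Os\iint e^{i\tilde S(q_\Delta,\phi_\Delta)/\hbar}f(z_0)\,dz\,d\xi,
\end{equation}
and define $G_\Delta(t,s)$ accordingly.

\begin{thm}\label{main2}
Assume \eqref{hyp} and let $f\in B^a$, $a=0,1,2,\dots$. For every $\Delta$ the
oscillatory integral $G_\Delta(t,s)f$ exists in $B^a$ and equals
$\cC_\Delta(t,s)f$. In particular it converges to $U(t,s)f$ in $B^a$.
\end{thm}

Finally, let $A_\ex(t,\br)\in\R^3$ and $\phi_\ex(t,\br)\in\R$ be potentials of
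an external field,
\[
 E_\ex=-c^{-1}\partial_tA_\ex-\nabla\phi_\ex,\qquad B_\ex=\nabla\times A_\ex.
\]
As usual, the potentials and the fields are understood to be continuous on
$[0,T]\times\R^3$ and smooth in $\br$. In \eqref{Lc}--\eqref{L} we replace
$\tilde A(x^{(j)},X)$ by $\tilde A(x^{(j)},X)+A_\ex(t,x^{(j)})$. We also
subtract $\sum_je_j\phi_\ex(t,x^{(j)})$ from each Lagrangian and add it to
$H(t)$.

\begin{thm}\label{main3}
Assume \eqref{hyp}, and assume that for all $\alpha\ne0$
\begin{equation}\label{hypex}
\begin{aligned}
 |\partial_\br^\alpha E_\ex|&\le C_\alpha,&\qquad
 |\partial_\br^\alpha B_\ex|&\le C_\alpha\jb\br^{-1-\delta_\alpha},\\
 |\partial_\br^\alpha A_\ex|&\le C_\alpha,&
 |\partial_\br^\alpha\phi_\ex|&\le C_\alpha\jb\br
\end{aligned}
\end{equation}
with $\delta_\alpha>0$. Then there is $\rho^*>0$ such that the assertions of
Theorems \ref{main1} and \ref{main2} hold for $|\Delta|\le\rho^*$. The constant
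$\rho^*$ is independent of $g$, $\psi$ and $\Lambda_1,\Lambda_2,\Lambda_3$.
\end{thm}

\begin{rem}
The norms of the spaces $B^a$ define the topology of $\cS$. So for $f\in\cS$
all the limits above exist in $\cS$, and in particular pointwise.
\end{rem}

\section{Preliminaries for the proofs}

We work under the assumptions of Theorem \ref{main3}; the external potentials
may vanish. The letter $C$ denotes constants independent of $s$, $t$, $f$ and
$\Delta$.

Let $Z$ range over the $2d$ operators $x_j,D_j$, and set
\begin{equation}\label{norm}
 \|f\|_0=\|f\|,\qquad\|f\|_{a+1}=\|f\|_a+\sum_Z\|Zf\|_a.
\end{equation}
The following facts are standard. We include the proof for completeness.

\begin{lem}\label{spaces}
{\rm(1)} $\cS$ is dense in $B^a$, and $\|\cdot\|_a$ is equivalent to
$\|\cdot\|_{B^a}$.

{\rm(2)} $\|f\|_a^2\le C\|f\|\,\|f\|_{2a}$ for $f\in\cS$.

{\rm(3)} A bounded sequence in $\cS$ which converges pointwise converges in
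$\cS$.
\end{lem}

\begin{proof}
(1) Density follows by cutting off and mollifying, and
$\|f\|_{B^a}\le C\|f\|_a$ is clear. For $f\in\cS$ let $\mu_j$ be the maximum of
$\|x^\alpha D^\beta f\|^2$ over $|\alpha|=j$, $|\beta|=a-j$. If $0<j<a$, we
move one factor of $x^\alpha$ across the inner product
$(x^\alpha D^\beta f,x^\alpha D^\beta f)$, and one factor of $D^\beta$ in the
opposite direction. A commutator removes two factors, so
$\mu_j\le\frac12(\mu_{j-1}+\mu_{j+1})+C\|f\|_{a-1}^2$. Thus
$\mu_j+Cj^2\|f\|_{a-1}^2$ is convex in $j$ and is largest at $j=0$ or $j=a$.
Hence $\|f\|_a\le C(\|f\|_{B^a}+\|f\|_{a-1})$. We conclude by induction, since
$\|f\|_{B^{a-1}}\le C\|f\|_{B^a}$ by Plancherel's theorem.

(2) Move all the factors to one side of the inner product.

(3) The sequence is Cauchy in $L^2$ by dominated convergence, and so in each
$B^a$ by (2).
\end{proof}

All functions below may depend on the time parameters. For $m=0,1,2$ we write
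$u\in\cA_m$ if $|\partial_z^\alpha u(z)|\le C_\alpha\jb z^m$ for all $\alpha$,
uniformly in these parameters. Here $z$ stands for $x$ or for $(x,y)$, and
vectors and matrices are treated by components. The identity
$u=\jb z^{-2}u+\sum_jz_j(z_j\jb z^{-2}u)$ shows that $\cA_m$ consists of the
polynomials in $z$ of degree at most $m$ with coefficients in $\cA_0$.

We take $\sqrt{m_j/\hbar}\,x^{(j)}$ and $X/\sqrt{\hbar|V|}$ as new coordinates,
again called $x$, and write $H(t)$ for $H(t)/\hbar$. This preserves the spaces
$B^a$, and turns $\mathcal N_\Delta\,dz$ into
$\prod_l(2\pi i\rho_l)^{-d/2}dz$. We now have
\[
 \hbar^{-1}\tilde\cL_c=\tfrac12|\dot x|^2+A(t,x)\cdot\dot x-W(t,x),\qquad
 H(t)=\tfrac12(D-A)^2+W
\]
with $A(t,x)\in\R^d$ and $W(t,x)\in\R$. Put $E=-\partial_tA-\nabla W$ and
$\sB_{jk}=\partial_jA_k-\partial_kA_j$. By \eqref{hyp} and \eqref{hypex},
\begin{equation}\label{classes}
 \nabla A,\ \sB\in\cA_0,\qquad A,\ E,\ \nabla W\in\cA_1,\qquad W\in\cA_2.
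\end{equation}
All $x$-derivatives of $A$ and $W$ are continuous in $(t,x)$, as locally
uniform limits of difference quotients. Hence $\partial_tA=-E-\nabla W$ is also
continuous.

For $0\le s<t\le T$ and $x,y\in\R^d$ we put
\[
 \rho=t-s,\qquad v=\frac{x-y}{\rho},\qquad
 \gamma(\theta)=\bigl(s+\theta\rho,\ y+\theta(x-y)\bigr).
\]
The action of the segment from $(s,y)$ to $(t,x)$, divided by $\hbar$, is
\begin{equation}\label{action}
 S(x,y)=\frac{|x-y|^2}{2\rho}+\Phi(x,y),\qquad
 \Phi=\rho\int_0^1(v\cdot A-W)(\gamma(\theta))\,d\theta.
\end{equation}
Let $\cV$ be the class of the functions $b_0+b_1\cdot y+b_2\cdot v$ with
$b_0,b_1,b_2\in\cA_0$. It is closed under multiplication by $\cA_0$, and it
contains $\cA_1$ because $x=y+\rho v$. Note also that
$\int_0^1\theta^lu(\gamma(\theta))\,d\theta\in\cA_m$ for $u\in\cA_m$ and
$l\ge0$.

\begin{lem}\label{variation}
Put $F=\rho\int_0^1\theta\,(E+\sB v)(\gamma(\theta))\,d\theta$. Then
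\begin{align}
 \nabla_x\Phi&=A(t,x)+F,\label{dx}\\
 \nabla_y\Phi&=-A(s,y)
   +\rho\int_0^1(1-\theta)(E+\sB v)(\gamma(\theta))\,d\theta,\label{dy}\\
 \partial_t\Phi&=-v\cdot F-W(t,x).\label{dt}
\end{align}
\end{lem}

\begin{proof}
We have $\Phi=\int_s^t(\dot q\cdot A-W)(\tau,q(\tau))\,d\tau$ with
$q(\tau)=y+(\tau-s)v$. By integration by parts, the first variation of this
integral is
\[
 \bigl[A\cdot\delta q\bigr]_s^t+\int_s^t(E+\sB\dot q)\cdot\delta q\,d\tau.
\]
Take $\delta q=\theta\,\delta x+(1-\theta)\,\delta y$, where
$\tau=s+\theta\rho$. This gives \eqref{dx} and \eqref{dy}. Increasing $t$ with
$v$ fixed only prolongs the path. Hence
$\partial_t\Phi+v\cdot\nabla_x\Phi=v\cdot A(t,x)-W(t,x)$, which is \eqref{dt}.
\end{proof}

Since $\Phi$ is linear in $(A,W)$, we can write
$\Phi=\Phi_\osc+\Phi_\ex+\Phi_\inter$. The first term comes from the quadratic
part of $V_2$. It equals
\begin{equation}\label{osc}
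 \Phi_\osc=-\frac\rho6\sum_{j=1}^d\omega_j^2(x_j^2+x_jy_j+y_j^2),
\end{equation}
where $\omega_j$ is $0$ for a particle coordinate and $c|k|$ for a field
coordinate. The second term comes from the external potentials. The third comes
from $\tilde A$, $V_1$ and the constant in $V_2$. We denote by $\Phi''$ the
Hessian in $(x,y)$, and put $\partial_j^+=\partial_{x_j}+\partial_{y_j}$.

\begin{lem}\label{phase}
We have $\Phi_\inter\in\cA_0$, and
\begin{equation}\label{phaseprop}
 \Phi''\in\cA_0,\qquad\nabla\Phi\in\cA_1,\qquad\partial_j^+\Phi\in\rho\cV.
\end{equation}
Each of $\Phi_\osc$, $\Phi_\ex$, $\Phi_\inter$ also satisfies
\eqref{phaseprop}.
\end{lem}

\begin{proof}
For $\br,\br'\in\R^3$ and $\delta>0$ we have
\begin{equation}\label{line}
 |\br-\br'|\int_0^1\jb{\br'+\theta(\br-\br')}^{-1-\delta}d\theta
 \le\int_\R\jb\ell^{-1-\delta}d\ell<\infty,
\end{equation}
where $\ell$ is the arc length on the line through $\br$ and $\br'$, measured
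from its point nearest to the origin.

By \eqref{hyp}, each derivative of $\tilde A(\br,X)$, including $\tilde A$
itself, is $O(\jb\br^{-1-\delta})$ for some $\delta>0$, uniformly in $X$. So
each derivative of the contribution of $\tilde A(x^{(j)},X)$ to $\Phi$ is at
most
\[
 C\bigl(1+|x^{(j)}-y^{(j)}|\bigr)
 \int_0^1\jb{y^{(j)}+\theta(x^{(j)}-y^{(j)})}^{-1-\delta}d\theta,
\]
which is bounded by \eqref{line}. As $V_1\in\cA_0$, we get
$\Phi_\inter\in\cA_0$.

Next apply \eqref{dx} and \eqref{dy} to the external potentials alone. Up to
scaling constants, the components of $\rho(E+\sB v)$ for the $j$-th particle
are $\rho E_\ex+(x^{(j)}-y^{(j)})\times B_\ex$, evaluated on the segment from
$y^{(j)}$ to $x^{(j)}$. Differentiate \eqref{dx} and \eqref{dy} at least once.
If the factor $x^{(j)}-y^{(j)}$ survives in a term, it multiplies a derivative
of $B_\ex$ of positive order, and \eqref{line} applies. All other terms are
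bounded by \eqref{hypex}. Thus $\Phi_\ex''\in\cA_0$, and $\Phi_\osc''\in\cA_0$
is clear.

The remaining arguments apply to each of the three terms. The gradient at
$(0,0)$ is bounded by \eqref{dx} and \eqref{dy}, so $\nabla\Phi\in\cA_1$.
Finally $\partial_j^+v=0$, and therefore
\[
 \partial_j^+\Phi=\rho\int_0^1(v\cdot\partial_jA-\partial_jW)(\gamma(\theta))
 \,d\theta\in\rho\cV
\]
by \eqref{classes}.
\end{proof}

\section{The stability of the one-step operator}

For an amplitude $b(x,y)$ and $f\in\cS$ we define the smooth function
\[
 P[b]f(x)=(2\pi i\rho)^{-d/2}\int e^{iS(x,y)}b(x,y)f(y)\,dy.
\]
The one-step operator, called the fundamental operator in \cite{I2008}, is
$\cC(t,s)=P[1]$, with $\cC(s,s)=I$. Let $\Phi_{xy}$ be the matrix
$(\partial_{x_j}\partial_{y_k}\Phi)$. It is bounded, so we can fix
$\rho_0\in(0,T]$ such that
\begin{equation}\label{mono}
 w\cdot(I-\rho\Phi_{xy})w\ge\tfrac12|w|^2\qquad
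 (x,y,w\in\R^d,\ 0<\rho\le\rho_0).
\end{equation}
In this section and the next we assume $0<\rho\le\rho_0$. In this section we
use nothing about the real function $\Phi$ except \eqref{phaseprop} and
\eqref{mono}.

We recall that the Hermite functions $h_\alpha$ form a real orthonormal basis
of $L^2(\R^d)$, that $(|u|^2-\nabla_u^2)h_\alpha=(2|\alpha|+d)h_\alpha$, and
that $h_0(u)=\pi^{-d/4}e^{-|u|^2/2}$ (see the Appendix to \S V.3 of
\cite{ReedSimon}).

\begin{pro}\label{L2}
For $b\in\cA_0$ and $f\in\cS$ we have
\[
 \|P[b]f\|\le C\|f\|,\qquad\|\cC(t,s)f\|\le(1+C\rho)\|f\|.
\]
\end{pro}

\begin{proof}
We conjugate $P[b]$ by the unitary dilation
$f\mapsto\rho^{d/4}f(\sqrt\rho\,\cdot)$, and drop the factors $i^{-d/2}$,
$e^{i|x|^2/2}$ and $e^{i|y|^2/2}$ of modulus one. We then have to bound the
form
\[
 J=(2\pi)^{-d/2}\iint e^{i\varphi(x,y)}b_\rho(x,y)f_1(x)f_2(y)\,dx\,dy,
 \qquad f_1,f_2\in\cS,
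\]
where $\varphi=-x\cdot y+\Phi(\sqrt\rho x,\sqrt\rho y)$ and
$b_\rho=b(\sqrt\rho x,\sqrt\rho y)$. Put $\xi=\nabla_x\varphi(x,y)$ and
$\eta=\nabla_y\varphi(x,y)$. For $\zeta=(u,w)\in\R^{2d}$, Taylor's formula
gives
\begin{gather}
 \varphi(x+u,y+w)=\varphi(x,y)+\xi\cdot u+\eta\cdot w-u\cdot w
   +\rho\,r_{x,y}(\zeta),\label{taylor}\\
 r_{x,y}(\zeta)=\int_0^1(1-\theta)\,
 \zeta\cdot\Phi''\bigl(\sqrt\rho\,((x,y)+\theta\zeta)\bigr)\zeta\,d\theta.
 \notag
\end{gather}
Since $\Phi''\in\cA_0$, we have
$|\partial_\zeta^\alpha r_{x,y}|\le C_\alpha\jb\zeta^2$ for all $\alpha$.

Now multiply $J$ by the Gaussian identity
\[
 1=(2\pi)^{-d/2}\iint e^{iu\cdot w}h_0(u)h_0(w)\,du\,dw,
\]
and replace $(x,y)$ by $(x+u,y+w)$ in the absolutely convergent fourfold
integral. The factor $e^{iu\cdot w}$ cancels the term $-u\cdot w$ in
\eqref{taylor}. Hence
\begin{multline}\label{fourfold}
 J=(2\pi)^{-d}\iint e^{i\varphi(x,y)}\Bigl(\iint\kappa_{x,y}(u,w)\\
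 \times e^{i\xi\cdot u}f_1(x+u)\,e^{i\eta\cdot w}f_2(y+w)\,du\,dw\Bigr)dx\,dy,
\end{multline}
where
\[
 \kappa_{x,y}(u,w)=h_0(u)h_0(w)\,b_\rho(x+u,y+w)\,e^{i\rho\,r_{x,y}(u,w)}.
\]
The functions $\kappa_{x,y}$ are bounded in $\cS(\R^{2d})$, uniformly in
$x,y,s,t$. If $b=1$, the same is true of
$\rho^{-1}(\kappa_{x,y}-h_0\otimes h_0)$. Expand
\[
 \kappa_{x,y}=\sum_{\alpha,\beta}c_{\alpha\beta}(x,y)\,h_\alpha\otimes h_\beta.
\]
On a bounded subset of $\cS(\R^{2d})$ the Hermite coefficients are
$O((1+|\alpha|+|\beta|)^{-2d-1})$, as we see by applying
$(|\zeta|^2-\nabla_\zeta^2)^{2d+1}$. Therefore
\begin{equation}\label{coeff}
 \Gamma:=\sum_{\alpha,\beta}\sup_{x,y}|c_{\alpha\beta}|\le C,
 \qquad\text{and}\qquad\Gamma\le1+C\rho\quad\text{if }b=1.
\end{equation}
By Plancherel's theorem each of the maps
\[
 T_\alpha f(x,\xi)=(2\pi)^{-d/2}\int e^{i\xi\cdot u}h_\alpha(u)f(x+u)\,du
\]
is an isometry from $L^2(\R^d)$ into $L^2(\R^{2d})$. From \eqref{fourfold} we
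get
\begin{equation}\label{pairing}
 |J|\le\sum_{\alpha,\beta}\sup|c_{\alpha\beta}|\iint
 |T_\alpha f_1(x,\nabla_x\varphi)|\,|T_\beta f_2(y,\nabla_y\varphi)|\,dx\,dy.
\end{equation}

The matrix $M=-\varphi_{xy}$ is a value of $I-\rho\Phi_{xy}$. Integrating
\eqref{mono} along segments, we see that the maps
$y\mapsto\nabla_x\varphi(x,y)$ and $x\mapsto\nabla_y\varphi(x,y)$ are
injective. By \eqref{mono} we also have $\|M^{-1}\|\le2$. Thus
$M^{-1}=I+M^{-1}(I-M)=I+O(\rho)$, and $|\det M|^{-1}\le1+C\rho$. Changing
variables, we obtain
\[
 \iint|T_\alpha f_1(x,\nabla_x\varphi)|^2dy\,dx\le(1+C\rho)\|f_1\|^2,
\]
and likewise for $T_\beta f_2$. The Cauchy--Schwarz inequality in
\eqref{pairing} gives $|J|\le(1+C\rho)\,\Gamma\,\|f_1\|\,\|f_2\|$. Both
assertions now follow from \eqref{coeff}.
\end{proof}

\begin{lem}\label{parts}
The following identities hold on $\cS$.

{\rm(1)} If $p\in\cV$, then $P[p]=P[b_0]+\sum_ZP[b_Z]Z$ for some
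$b_0,b_Z\in\cA_0$.

{\rm(2)} If $b\in\cA_0$, then $ZP[b]-P[b]Z=P[p]$ for some $p\in\cV$. If $b=1$,
then $p\in\rho\cV$.
\end{lem}

\begin{proof}
For $b\in\cA_0$ we have
\begin{equation}\label{ibp}
 P[b\,y_j]=P[b]x_j,\qquad
 P[b\,\partial_{y_j}S]=P[i\partial_{y_j}b]-P[b]D_j,
\end{equation}
the latter by integration by parts. So for (1) it suffices to write $v$ as a
combination of $1$, $y_j$ and $\partial_{y_j}S$ with coefficients in $\cA_0$.
By \eqref{action},
\begin{gather*}
 \nabla_yS(x,y)=(\nabla_y\Phi)(y,y)-\overline Mv,\\
 \overline M=\int_0^1{}^t(I-\rho\Phi_{xy})\bigl(y+\theta(x-y),y\bigr)\,d\theta.
\end{gather*}
Here $\overline M\in\cA_0$, and $\|\overline M^{-1}\|\le2$ by \eqref{mono}.
Hence $\overline M^{-1}\in\cA_0$. Moreover $(\nabla_y\Phi)(y,y)$ belongs to
$\cA_1$ as a function of $y$ alone. Solving for $v$ proves (1).

Next, $\partial_j^+S=\partial_j^+\Phi$. Differentiation under the integral sign
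and \eqref{ibp} therefore give
\[
 [x_j,P[b]]=P[\rho v_jb],\qquad
 [D_j,P[b]]=P[b\,\partial_j^+\Phi-i\partial_j^+b].
\]
Since $\partial_j^+\Phi\in\rho\cV$, this proves (2).
\end{proof}

\begin{thm}\label{stability}
Let $b\in\cA_0$, $p\in\cV$ and $a=0,1,2,\dots$. There is a constant $K_a$ such
that for $f\in\cS$
\begin{gather}
 \|P[b]f\|_a\le C\|f\|_a,\qquad
 \|\cC(t,s)f\|_a\le(1+K_a\rho)\|f\|_a,\label{stab}\\
 \|P[p]f\|_a\le C\|f\|_{a+1}.\label{orderone}
\end{gather}
\end{thm}

\begin{proof}
For $a=0$, \eqref{stab} is Proposition \ref{L2}. Suppose that \eqref{stab}
holds for some $a$ and all $b\in\cA_0$. Then \eqref{orderone} holds for this
$a$ by Lemma \ref{parts}(1). So Lemma \ref{parts}(2) gives
\begin{align*}
 \|ZP[b]f\|_a&\le C\|Zf\|_a+C\|f\|_{a+1},\\
 \|Z\cC(t,s)f\|_a&\le(1+K_a\rho)\|Zf\|_a+C\rho\|f\|_{a+1}.
\end{align*}
Summing over $Z$ as in \eqref{norm}, we obtain \eqref{stab} for $a+1$.
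\end{proof}

In particular $P[b]$ maps $\cS$ into $\cS$ and extends to a bounded operator on
each $B^a$, $a\ge0$. On compactly supported $L^2$ functions the extension is
still given by the integral, as we see by mollifying.

\section{The consistency of the one-step operator}

\begin{thm}\label{consistency}
Let $f\in\cS$. Then $\cC(t,s)f$ is a continuously differentiable $\cS$-valued
function of $t$ for $s\le t\le\min(s+\rho_0,T)$, and for $a=0,1,2,\dots$
\begin{equation}\label{cons}
 \|(i\partial_t-H(t))\cC(t,s)f\|_a\le C(t-s)\|f\|_{a+2}.
\end{equation}
\end{thm}

\begin{proof}
Let $t>s$ and $K=(2\pi i\rho)^{-d/2}e^{iS}$. By Lemma \ref{variation},
\[
 \nabla_xS-A(t,x)=v+F,\qquad-\partial_tS=\tfrac12|v|^2+v\cdot F+W(t,x).
\]
Consequently
\begin{align*}
 i\partial_tK&=\Bigl(\tfrac12|v|^2+v\cdot F+W-\frac{id}{2\rho}\Bigr)K,\\
 H(t)K&=\Bigl(\tfrac12|v+F|^2+W-\frac{id}{2\rho}-\frac i2\dv_xF\Bigr)K.
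\end{align*}
Subtracting, we find that at every point $x$
\begin{equation}\label{exact}
 (i\partial_t-H(t))\cC(t,s)f=Rf,\qquad R=\tfrac12P\bigl[i\dv_xF-|F|^2\bigr].
\end{equation}
The matrix $\sB$ has trace zero, and so by \eqref{classes}
\[
 \dv_xF=\rho\int_0^1\theta^2\Bigl(\dv E+\sum_{j,k}v_k\,\partial_j\sB_{jk}\Bigr)
 (\gamma(\theta))\,d\theta\in\rho\cV.
\]
We have $F\in\rho\cV$ by its definition, and $F\in\cA_1$ by \eqref{dx} and
\eqref{phaseprop}. Use one of these facts for each factor of $|F|^2$. Then
$R/\rho$ is a finite sum of operators $P[p]$, $x_jP[p]$ and $P[p]x_j$ with
$p\in\cV$. Thus $\|Rf\|_a\le C\rho\|f\|_{a+2}$ by \eqref{orderone}.

It remains to check the regularity in $t$. For fixed $x$, the functions
$f_t(y)=e^{i\Phi(x,y)}f(y)$ are bounded in $\cS$, and $\Phi(x,x)=O(\rho)$. The
Fourier representation of the free propagator therefore gives
\[
 \cC(t,s)f(x)=\int e^{ix\cdot\xi-i\rho|\xi|^2/2}\hat f_t(\xi)\,d\xi
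 =f_t(x)+O(\rho)=f(x)+O(\rho).
\]
Put $R=0$ for $t=s$. Then $\cC(t,s)f$ and $Rf$ are bounded in $\cS$, and are
continuous in $t\ge s$ at each point $x$. By Lemma \ref{spaces}(3) they are
continuous in $\cS$. The same argument then applies to $H(t)\cC(t,s)f$.
Integrating \eqref{exact} in $t$, we see that $\cC(t,s)f$ is continuously
differentiable in $\cS$.
\end{proof}

\section{The proofs of the main theorems}

Let $\rho^*$ be the largest number in $(0,T]$ with
$\rho^*\sup\|(\Phi_\ex)_{xy}\|\le1/2$. It does not depend on $g$, $\psi$ or the
sets $\Lambda_j$, and $\rho^*=T$ if the external potentials vanish. So all
three theorems follow once we prove their assertions for $|\Delta|\le\rho^*$.
We begin with the existence of the oscillatory integrals.

\begin{pro}\label{product}
Let $|\Delta|\le\rho^*$ and $f\in B^a$, $a\ge0$. Then \eqref{CD} and \eqref{GD}
exist in $B^a$, and both are equal to
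$\cC(\tau_\nu,\tau_{\nu-1})\cdots\cC(\tau_1,\tau_0)f$. The same holds on every
interval $[s,t]\subset[0,T]$.
\end{pro}

\begin{proof}
By \eqref{osc}, the matrix $-(\Phi_\osc)_{xy}$ is nonnegative. Hence
$\Phi_\osc+\Phi_\ex$ satisfies \eqref{mono} for all $\rho\le\rho^*$. It also
satisfies \eqref{phaseprop}. We apply Theorem \ref{stability} to this phase and
to the amplitude $e^{i\Phi_\inter}\in\cA_0$. It shows that $\cC(t,s)$ is
bounded on $B^a$ for $t-s\le\rho^*$.

We treat \eqref{GD}. The proof for \eqref{CD} is obtained by omitting the
variables $\xi$ and $\eta$. Since
$|\sigma_k|^2-\sum_je_j^2=\sum_{j\ne l}e_je_l\cos k\cdot(x^{(j)}-x^{(l)})$,
completing the square in \eqref{L}, as in \cite{I2008}, gives
\[
 \tilde\cL-\tilde\cL_c=\frac1{4\pi|V|}\sum_{k\in\Lambda_1'}|k|^2
 \bigl|\phi_k-4\pi|k|^{-2}\sigma_k\bigr|^2.
\]
Thus $(\tilde S-S_c)/\hbar=\sum_{k,l}\lambda_{kl}|\xi_{kl}|^2$ with
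$\lambda_{kl}=|k|^2\rho_l/(4\pi\hbar|V|)$. The double product in \eqref{GD} is
$\prod_{k,l}\lambda_{kl}/(i\pi)$.

Let $\chi(z,\xi)\in C_0^\infty$ with $\chi(0)=1$, and put
$Q(\eta)=\sum_{k,l}|\eta_{kl}|^2/(4\lambda_{kl})$. The formula for the Fourier
transform of an imaginary Gaussian gives
\begin{multline*}
 \Bigl(\prod_{k,l}\frac{\lambda_{kl}}{i\pi}\Bigr)
 \int e^{i\sum\lambda_{kl}|\xi_{kl}|^2}\chi(\epsilon z,\epsilon\xi)\,d\xi\\
 =\iint e^{i\epsilon\mu\cdot z}e^{-i\epsilon^2Q(\eta)}\hat\chi(\mu,\eta)
 \,d\mu\,d\eta.
\end{multline*}
Take $\chi_0\in C_0^\infty(\R^d)$ equal to $1$ on so large a ball about the
origin that multiplication by $\prod_{l=0}^{\nu-1}\chi_0(\epsilon z_l)$ does
not change the left side. Let $\Theta_l$ be the multiplication by
$e^{i\epsilon\mu_l\cdot x}\chi_0(\epsilon x)$. By Fubini's theorem, the
expression \eqref{GD} with the cut-off $\chi(\epsilon z,\epsilon\xi)$ equals
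\[
 \iint\hat\chi(\mu,\eta)\,e^{-i\epsilon^2Q(\eta)}\,
 \cC(\tau_\nu,\tau_{\nu-1})\Theta_{\nu-1}\cdots\cC(\tau_1,\tau_0)\Theta_0f
 \,d\mu\,d\eta.
\]
For $0<\epsilon\le1$ the norm of $\Theta_l$ on $B^a$ is at most
$C\jb{\mu_l}^a$. As $\epsilon\to0$, $\Theta_l$ tends strongly to $I$ on $\cS$,
and hence on $B^a$. Since $\hat\chi\in\cS$ and $\iint\hat\chi=1$, dominated
convergence in $B^a$ proves the assertion. The choice of the interval $[0,T]$
played no role.
\end{proof}

This proves Theorem \ref{main1}(1) and the equality $G_\Delta=\cC_\Delta$. We
turn to the convergence. Let $|\Delta|,|\Delta'|\le\min(\rho_0,\rho^*)$. By
Proposition \ref{product} and \eqref{stab},
\begin{equation}\label{uniform}
 \|\cC_\Delta(t,s)f\|_a\le e^{K_aT}\|f\|_a,\qquad f\in B^a.
\end{equation}
First let $f\in\cS$, and put $u_\Delta(t)=\cC_\Delta(t,s)f$. On a subinterval
with left end point $\tau$ we have $u_\Delta(t)=\cC(t,\tau)u_\Delta(\tau)$. By
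Theorem \ref{consistency} and \eqref{uniform}, $u_\Delta$ is continuous and
piecewise $C^1$ with values in $\cS$, and
\begin{equation}\label{residual}
 \|(i\partial_t-H(t))u_\Delta(t)\|_a\le C|\Delta|\,\|f\|_{a+2}.
\end{equation}
The difference $w=u_\Delta-u_{\Delta'}$ vanishes at $t=s$. Since $H(t)$ is
symmetric on $\cS$,
\[
 \frac{d}{dt}\|w\|^2\le2\|w\|\,\|(i\partial_t-H(t))w\|.
\]
Integrating and taking the supremum over $t$, we get
\begin{equation}\label{cauchy}
 \|\cC_\Delta(t,s)f-\cC_{\Delta'}(t,s)f\|\le C(|\Delta|+|\Delta'|)\|f\|_2.
\end{equation}
By Lemma \ref{spaces}(2) and \eqref{uniform}, the family $\cC_\Delta(t,s)f$ is
therefore Cauchy in every $B^a$, uniformly in $s$ and $t$. By \eqref{uniform}
and density, the uniform convergence in $B^a$ extends to all $f\in B^a$. The
limit $U(t,s)f$ obeys the bound \eqref{uniform} and is continuous in $t$ with
values in $B^a$. This proves (2). Letting $|\Delta'|\to0$ in \eqref{cauchy} and
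using density, we obtain (4).

Finally we prove (3). For $f\in\cS$, integrate $(i\partial_t-H(t))u_\Delta$
over $[s,t]$ and let $|\Delta|\to0$. By \eqref{residual},
\begin{equation}\label{integral}
 U(t,s)f=f-i\int_s^tH(\tau)U(\tau,s)f\,d\tau.
\end{equation}
By \eqref{classes}, $H(t)$ is a polynomial of degree two in the operators $Z$
with coefficients in $\cA_0$. For every integer $m$, such coefficients act
boundedly on $B^m$, and $Z$ is bounded from $B^m$ to $B^{m-1}$. This follows
from Lemma \ref{spaces}(1) and duality. So $H(t):B^a\to B^{a-2}$ is bounded
uniformly in $t$. It is strongly continuous in $t$, on $\cS$ by Lemma
\ref{spaces}(3) and on $B^a$ by density. Consequently \eqref{integral} holds in
$B^{a-2}$ for every $f\in B^a$, with a continuous integrand. This is (3), and
the proofs of Theorems \ref{main1}--\ref{main3} are complete.

\begin{thebibliography}{99}

\bibitem{AF}
K. Asada and D. Fujiwara, On some oscillatory integral transformations in
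$L^2(\R^n)$, {\it Japan. J. Math.} {\bf 4} (1978), 299--361.

\bibitem{Boulkhemair}
A. Boulkhemair, Remarks on a Wiener type pseudodifferential algebra and Fourier
integral operators, {\it Math. Res. Lett.} {\bf 4} (1997), 53--67.

\bibitem{CNR}
E. Cordero, F. Nicola and L. Rodino, Time-frequency analysis of Fourier
integral operators, {\it Commun. Pure Appl. Anal.} {\bf 9} (2010), 1--21.

\bibitem{CF}
A. C\'ordoba and C. Fefferman, Wave packets and Fourier integral operators,
{\it Comm. Partial Differential Equations} {\bf 3} (1978), 979--1005.

\bibitem{FH}
R. P. Feynman and A. R. Hibbs, {\it Quantum Mechanics and Path Integrals},
McGraw-Hill, New York, 1965.

\bibitem{Fujiwara}
D. Fujiwara, A construction of the fundamental solution for the Schr\"odinger
equation, {\it J. Analyse Math.} {\bf 35} (1979), 41--96.

\bibitem{I1995}
W. Ichinose, A note on the existence and $\hbar$-dependency of the solution of
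equations in quantum mechanics, {\it Osaka J. Math.} {\bf 32} (1995), 327--345.

\bibitem{I1997}
W. Ichinose, On the formulation of the Feynman path integral through broken
line paths, {\it Commun. Math. Phys.} {\bf 189} (1997), 17--33.

\bibitem{I1999}
W. Ichinose, On convergence of the Feynman path integral formulated through
broken line paths, {\it Rev. Math. Phys.} {\bf 11} (1999), 1001--1025.

\bibitem{I2003}
W. Ichinose, Convergence of the Feynman path integral in the weighted Sobolev
spaces and the representation of correlation functions, {\it J. Math. Soc.
Japan} {\bf 55} (2003), 957--983.

\bibitem{I2008}
W. Ichinose, Mathematical remarks on the Feynman path integral for
nonrelativistic quantum electrodynamics, arXiv:0809.4112 (2008); see also
{\it Rev. Math. Phys.} {\bf 22} (2010), 549--596. Numbers of theorems and
formulas refer to the preprint.

\bibitem{I2020}
W. Ichinose, On the Feynman path integral for the magnetic Schr\"odinger
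equation with a polynomially growing electromagnetic potential, {\it Rev. Math.
Phys.} {\bf 32} (2020), 2050003; arXiv:1901.05677.

\bibitem{I2023}
W. Ichinose, On the mathematical formulation of the restricted Feynman path
integrals through broken line paths, {\it Osaka J. Math.} {\bf 60} (2023),
105--132.

\bibitem{ReedSimon}
M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics I: Functional
Analysis}, revised ed., Academic Press, New York, 1980.

\bibitem{RS}
V. Rousse and T. Swart, Global $L^2$-boundedness theorems for semiclassical
Fourier integral operators with complex phase, arXiv:0710.4200 (2007).

\bibitem{Yajima}
K. Yajima, Schr\"odinger evolution equations with magnetic fields, {\it J.
Analyse Math.} {\bf 56} (1991), 29--76.

\end{thebibliography}
\end{document}
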